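\documentclass[12pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newlist{steps}{enumerate}{1}
\setlist[steps]{label=\underline{Step \arabic*:},ref=\arabic*,wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\Ddual}{\mathbb{D}}
\newcommand{\shD}{\mathcal{D}}
\newcommand{\shO}{\mathcal{O}}
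\newcommand{\shM}{\mathcal{M}}
\newcommand{\shN}{\mathcal{N}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\clE}{\mathbf{E}}
\newcommand{\clR}{\mathbf{R}}
\DeclareMathOperator{\FL}{FL}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\GM}{GM}
\DeclareMathOperator{\Heat}{Heat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Geometric $D$-modules are restrictions of GKZ systems]{Every geometric holonomic $D$-module is a restriction of a GKZ system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the holonomic $D$-modules on affine spaces that can be built from $e^x$ and the powers $x^\gamma$ by exterior products, duality, Fourier--Laplace transforms, and cohomology of direct and inverse images. We show that they are exactly the cohomology modules of restrictions of normal $A$-hypergeometric systems to affine subspaces. One restriction of one system suffices, and $A$ may be taken to consist of the nonconstant monomials of degree at most three. The identification is an isomorphism on the whole affine space; no subquotient or direct summand is taken.

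In particular, this class of restrictions is closed under holonomic duality. It contains all Gauss--Manin modules, all local cohomology modules of polynomial rings, and the minimal extensions of all irreducible rigid connections on the line.
\end{abstract}

\maketitle

\section{Introduction}

Let $A=(a_{ij})$ be a $d\times n$ integer matrix whose columns generate the group $\ZZ^d$ and a semigroup $\NN A$ without nonzero units. Let $I_A\subseteq\CC[\partial_1,\ldots,\partial_n]$ be the kernel of the monomial map onto $S_A\coloneqq\CC[\NN A]$, and put $E_i\coloneqq\sum_j a_{ij}x_j\partial_j$. For $\beta\in\CC^d$, the \emph{GKZ system}, or \emph{$A$-hypergeometric system}, of \cite{GZK89} is the holonomic module
\[
\shM_A(\beta)\coloneqq \shD_{\CC^n}\big/\shD_{\CC^n}\,(I_A,\,E_1-\beta_1,\ldots,E_d-\beta_d).
\]

Two questions run through the work on these modules: how they are related to Gauss--Manin systems, and what becomes of them under the standard functors. We treat the two together. By a \emph{restriction module} of $\shM_A(\beta)$ we mean a cohomology module $H^j(i^+\shM_A(\beta))$, where $i\colon\CC^m\hookrightarrow\CC^n$ is an affine-linear embedding.

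\subsection{Projection and restriction}
Restrictions to coordinate subspaces were computed under various hypotheses in \cite{CJT03,FFW11}. For normal $S_A$, Steiner \cite{Ste19b} studied restriction and projection to the subspace of a face, using his mixed Gauss--Manin systems \cite{Ste19a}. In these papers the goal is to express the result through GKZ systems again. Restrictions to other subspaces occur in applications, for instance to Feynman integrals \cite{CMMT23}. We determine which modules arise in this way.

Let $A_d$ be the matrix whose columns are all $a\in\NN^d$ with $1\le a_1+\cdots+a_d\le3$. We call $\shM_{A_d}(\beta)$ a \emph{cubic system}; its semigroup ring is a polynomial ring. We call a holonomic module \emph{geometric} if it is cut out of twisted Gauss--Manin modules by kernels and cokernels of integer combinations of pullback and boundary maps (Definition~\ref{def:geom}). Mixed Gauss--Manin parameters are recalled in \S\ref{subsec:mgm}; if $S_A$ is normal, every parameter is one.

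\begin{theorem}\label{th:main}
For a holonomic $\shD_{\CC^m}$-module $\shM$, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{main.ops} $\shM$ is obtained from the modules $\CC[x]e^x$ and $\CC[x^{\pm1}]x^\gamma$ \textup{(}$\gamma\in\CC$\textup{)} on $\CC$ in finitely many steps. Each step takes an exterior product, a holonomic dual, a Fourier--Laplace transform, or a cohomology module of $f_+$, $f_\dagger$, $f^+$ or $f^\dagger$ for a polynomial map $f$ of affine spaces.
\item\label{main.geom} $\shM$ is geometric.
\item\label{main.gkz} $\shM$ is isomorphic to a restriction module of a GKZ system whose parameter is mixed Gauss--Manin.
\item\label{main.cubic} There are a cubic system $\shM_{A_d}(\beta)$, an affine-linear embedding $i$ and an integer $q$ such that
\[
H^q(i^+\shM_{A_d}(\beta))\cong\shM\qquad\text{and}\qquad H^j(i^+\shM_{A_d}(\beta))=0\quad\text{for }j<q.
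\]
\end{enumerate}
\end{theorem}

Thus an arbitrarily long chain of functors and truncations can be replaced by one restriction of one cubic system. Examples include local cohomology modules, intersection cohomology modules, and irreducible rigid connections, regular or not (Corollary~\ref{cor:examples}).

The point of the theorem is that \ref{main.cubic} is an isomorphism. The known comparison theorems identify GKZ systems with integrals over tori \cite{GKZ90,SW09,Ste19a}. Even for a family of hypersurfaces in a torus, the GKZ system and the Gauss--Manin system differ by extra composition factors \cite{Rei14}. Theorem~\ref{th:main} says that unwanted factors of this kind can always be removed, for any family, by changing $A$ and restricting.

\subsection{Duality}
Takayama conjectured that the dual of a GKZ system is again one. Walther \cite{Wal07} proved this for generic parameters, and showed that it fails at every rank-jumping parameter when $d=2$. Steiner \cite[Th.~6.3]{Ste19b} proved it for all parameters when $A$ is normal and homogeneous.

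By Theorem~\ref{th:main}, the corresponding statement for restriction modules of normal GKZ systems holds without exception. Moreover, the dual of $\shM_A(\beta)$ is such a module whenever $\beta$ is mixed Gauss--Manin (Proposition~\ref{prop:mgm}). This includes Walther's counterexamples on projective monomial curves.

\subsection{Method and related work}
The proof has three parts. In \S\ref{sec:cubic} we show that the lowest cohomology module of any exponential integral is a restriction module of a cubic system. This uses Dwork cohomology in the form given in \cite{DMSS00}.

In \S\ref{sec:generic} we show that over a rational function field every geometric module is such a lowest cohomology. The closest earlier result is that of Fres\'an and Jossen \cite{FJ18}: every Nori motive is a quotient, and also a subobject, of a Tate twist of a relative cohomology group. Lemmas~\ref{lem:glue} and~\ref{lem:natural} adapt their calculus of fractions and suspensions, and Lemma~\ref{lem:basic} is the basic lemma of Beilinson \cite{Bei87} and Nori. We pass from a quotient to an isomorphism by an exterior power argument, in the spirit of the Pl\"ucker embedding.

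In \S\ref{sec:heat} we recover a module on all of $\CC^m$ from generic data. For this we use a Fourier transform with a Gaussian window of variable width, an algebraic relative of the FBI transform. The heat equation prevents it from having torsion. The closure properties follow in \S\ref{sec:closure}. A class similar to the one in \ref{main.ops}, but with subquotients allowed, was considered by Kontsevich \cite{Kon09}.

Three limitations should be noted. The subspace in \ref{main.cubic} is allowed to lie in the singular locus. We make no claim about arbitrary $\shD$-module subquotients of geometric modules. Finally, in \ref{main.gkz} we do not treat parameters that fail to be mixed Gauss--Manin.

\section{Notation and conventions}
We fix notation for $D$-modules in \S\ref{subsec:dmod} and for twisted pairs in \S\ref{subsec:pairs}. Geometric modules are defined in \S\ref{subsec:geom}, and \S\ref{subsec:mgm} recalls mixed Gauss--Manin parameters.

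\subsection{\texorpdfstring{$D$}{D}-modules}\label{subsec:dmod}
Varieties are quasi-projective and may be reducible. All $D$-modules are algebraic, and $\Ddual$ denotes holonomic duality. For a morphism $f\colon X\to Y$ of smooth varieties, $f_+$ is the direct image and $f^+=\mathrm Lf^*[\dim X-\dim Y]$. We put $f_\dagger=\Ddual f_+\Ddual$ and $f^\dagger=\Ddual f^+\Ddual$; see \cite{HTT08}. These functors extend to holonomic complexes on singular varieties by Kashiwara's equivalence. For a closed embedding $i$ of smooth varieties, $i^+$ is left exact, and $H^0i^+\shN$ consists of the sections of $\shN$ killed by the ideal of the image.

The Fourier--Laplace transform $\FL$ is the integral transform with kernel $e^{x\cdot y}$. It is an exact equivalence under which $x_i$ acts as $\partial_{y_i}$. Up to shift, it exchanges coordinate projections with restrictions to coordinate subspaces. It commutes with $\Ddual$ up to the substitution $y\mapsto-y$.

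A complex \emph{begins with $\shM$ in degree $q$} if its cohomology vanishes in degrees below $q$ and is isomorphic to $\shM$ in degree $q$. We allow $\shM=0$.

\subsection{Twisted pairs}\label{subsec:pairs}
An \emph{integrand} on $X$ is an expression $e=f+\sum_{\gamma\in\CC}\gamma\log h_\gamma$, where $f$ is a regular function and the $h_\gamma$ are units, almost all equal to $1$. We regard $e$ as the morphism $(f,(h_\gamma))$ to a group $\Aff^1\times\Gm^r$, and add integrands using the group law. This group carries the rank one connection $d+dz+\sum\gamma\,dt_\gamma/t_\gamma$. Place it in degree $r+1$, and let $\shL_e$ be its pullback under $e^\dagger$. For $X$ smooth and connected, $\shL_e=(\shO_X,d+de)[-\dim X]$.

A \emph{pair} over a smooth connected variety $S$ is a triple $P=(X,Y,e)$, consisting of a variety $\pi\colon X\to S$, a closed subvariety $Y$, and an integrand on $X$. Unless we say otherwise, $X$ is affine. With $j\colon X\setminus Y\hookrightarrow X$, set
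\[
\GM(P)\coloneqq\pi_+j_\dagger j^\dagger\shL_e[\dim S],\qquad H^q(P)\coloneqq H^q\GM(P).
\]
A \emph{map} $p\colon P\to P'$ is an $S$-morphism $X\to X'$ with $p(Y)\subseteq Y'$ and $e=e'\circ p$. It induces a pullback $p^*\colon H^q(P')\to H^q(P)$. It is an \emph{equivalence} if $p^*$ is bijective for all $q$. We omit the integrand when it is zero or is obtained by an evident pullback.

Let $K=\CC(y_1,\ldots,y_k)$. A \emph{differential module} is a finite-dimensional $K$-vector space with an integrable connection over $\CC$. For a holonomic module $\shN$ on $\CC^k$, the generic fiber $\shN_K$ is one. A pair $P$ over $K$ spreads out over a dense open subset of $\CC^k$, and taking generic fibers defines differential modules $H^q(P)$. Their underlying vector spaces are twisted de Rham cohomology groups over $K$. The product of two pairs over $K$ is
\[
P\times P'\coloneqq(X\times X',\ Y\times X'\cup X\times Y',\ e+e').
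\]

\begin{fact}\label{fact:axioms}
Pairs over $K$, affine or not, have the following properties.
\begin{enumerate}
\item A triple $Z\subseteq Y\subseteq X$ has a long exact sequence, with boundary maps $H^q(Y,Z)\to H^{q+1}(X,Y)$. Disjoint unions give direct sums.
\item \textup{(Excision)} A proper map that restricts to an isomorphism $X\setminus Y\to X'\setminus Y'$ is an equivalence.
\item \textup{(Homotopy)} Pulling a pair back to a Zariski locally trivial bundle of affine spaces does not change its cohomology.
\item \textup{(K\"unneth)} $H^\bullet(P\times P')\cong H^\bullet(P)\otimes_K H^\bullet(P')$. This is natural, associative and graded commutative.
\item The cohomology of $(\Spec K,\emptyset,e)$ is $(K,d+de)$, in degree $0$.
\end{enumerate}
\end{fact}

These are standard consequences of the six operations, and (1)--(3) hold over any $S$. For (4), note that $\pi_+$ commutes with $\boxtimes$ and with $+$-pullback to the diagonal of $S\times S$. After shrinking $S$ this pullback is non-characteristic, so it agrees with $\dagger$-pullback up to shift.

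\subsection{Geometric modules}\label{subsec:geom}
Fix the base to be $\CC^m$ or $K$, and consider finite direct sums of modules $H^q(P)$. A \emph{geometric morphism} between two such sums is a matrix whose entries are $\ZZ$-linear combinations of composites of pullbacks and boundary maps.

\begin{definition}\label{def:geom}
A holonomic module on $\CC^m$, or a differential module over $K$, is \emph{geometric} if there are geometric morphisms
\[
W\xleftarrow{\ \psi\ }V\xrightarrow{\ \alpha\ }V'\xleftarrow{\ \varphi\ }U
\]
such that the module is isomorphic to the image of $\alpha\colon\ker\psi\to\coker\varphi$.
\end{definition}

This is modeled on the description of free abelian categories in \cite{Ade73} and on Nori's construction of motives. Kernels, images and cokernels of geometric morphisms are geometric, as is the cohomology of a complex of them. For example, the variable cohomology of a family of hypersurfaces in a torus is the cokernel of a pullback.

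\subsection{Mixed Gauss--Manin parameters}\label{subsec:mgm}
Embed $T=\Gm^d$ in $\CC^n$ by the columns of $A$. Following \cite{Ste19a,Ste19b}, call $\beta$ \emph{mixed Gauss--Manin} if the inverse Fourier--Laplace transform of the Euler--Koszul complex of $(S_A,\beta)$ has the form $\varpi_\dagger\iota_+(\shO_Tt^{-\beta'})$. Here $\beta'\in\CC^d$, and
\[
T\xrightarrow{\ \iota\ }U\xrightarrow{\ \varpi\ }\CC^n
\]
are inclusions with $U$ open and $T$-stable. The Euler--Koszul complex of \cite{MMW05} lives in degrees $\le0$, and its $H^0$ is $\shM_A(\beta)$.

All parameters are mixed Gauss--Manin if $S_A$ is normal \cite[\S9]{Ste19a}. More generally, this holds if $\ZZ F=\ZZ^d\cap\QQ F$ for every face $F$, as it does for projective monomial curves. Indeed, each set $E_F(\beta)$ in the criterion \cite[Def.~8.15, Th.~8.19]{Ste19a} is then empty or a singleton determined by $\beta$ modulo $\ZZ^d$.

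\section{Exponential integrals and cubic systems}\label{sec:cubic}
In \S\ref{subsec:classes} we introduce the class $\clR$ of lowest cohomology modules of exponential integrals. In \S\ref{subsec:tori} we show that it is the class described in Theorem~\ref{th:main}\ref{main.cubic}.

\subsection{A normal form}\label{subsec:classes}

\begin{definition}
Let $\clE$ be the class of complexes on the spaces $\CC^m$ that are isomorphic to a shift of $\GM(X,\emptyset,e)$ with $X$ smooth and affine. Let $\clR$ be the class of modules $\shM$ such that some complex in $\clE$ begins with $\shM$.
\end{definition}

For smooth affine $X$ and an integrand $e$ on $X\times\CC^m$, let $\DR(X,e)$ be the complex of relative forms $\Omega^\bullet(X)\otimes\CC[x]$ with differential $d+de$. Here $\partial_i$ acts as $\partial/\partial x_i+\partial e/\partial x_i$. This complex lives in degrees $\ge0$ and represents $\GM(X\times\CC^m,\emptyset,e)$.

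\begin{lemma}\label{lem:normal}
Up to shift, every complex in $\clE$ is isomorphic to
\[
\DR\Bigl(\Gm^r\times\Aff^b,\ F+\sum_{i=1}^m x_iw_i+\sum_{l=1}^r\gamma_l\log t_l\Bigr).
\]
Here the $t_l$ are the coordinates of $\Gm^r$, and the $w_i$ are distinct coordinates of $\Aff^b$. The polynomial $F$ does not involve $x$, has degree at most $3$, and has no constant term.
\end{lemma}
\begin{proof}
Consider $\pi\colon X\to\CC^m$ and $e=f+\sum\gamma_l\log h_l$. Multiplying the components of $X$ by affine spaces, we may assume that $X$ has pure dimension. Choose a closed embedding of $X$ in $G=\Gm^r\times\Aff^s$ such that $t_l$ restricts to $h_l$, and coordinates $z_0,z_1,\ldots,z_m$ restrict to $f,\pi_1,\ldots,\pi_m$. After adjoining enough monomials as further coordinates, $X$ is the zero set of polynomials $g_1,\ldots,g_c$ of degree at most $2$.

The graph $\Gamma\cong X$ of $\pi$ is the zero set of the map
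\[
g=(g_1,\ldots,g_c,x_1-z_1,\ldots,x_m-z_m)\colon G\times\CC^m\to\Aff^{c+m}.
\]
The Fourier--Laplace transform of the structure sheaf of $\Aff^{c+m}$ is the delta module $\delta$ at the origin. By base change, integrating $\exp\bigl(\sum u_kg_k+\sum w_i(x_i-z_i)\bigr)$ over $(u,w)\in\Aff^{c+m}$ therefore gives a shift of $g^+\delta$. Up to shift, this is the local cohomology of the structure sheaf along $\Gamma$, that is, the direct image of $\shO_\Gamma$ (cf.\ \cite{DMSS00}). Twist by $z_0+\sum\gamma_l\log t_l$ and integrate over $G$. This gives the claim, with $F=z_0+\sum u_kg_k-\sum w_iz_i$.
\end{proof}

\begin{lemma}\label{lem:easy}
The class $\clR$ is closed under $\boxtimes$ and $\FL^{\pm1}$, and under $i_+$ and $H^0i^+$ for closed embeddings $i$ of affine spaces.
\end{lemma}
\begin{proof}
The class $\clE$ is evidently closed under $\boxtimes$ and direct images. It is closed under $\FL^{\pm1}$: replace $(X,e)$ by $(X\times\CC^m,e\pm y\cdot\pi)$. It is closed under inverse images by Lemma~\ref{lem:normal}, because the terms of $\DR(X,e)$ are free over $\CC[x]$, so that derived pullback is substitution. Now use that $\boxtimes$, $\FL^{\pm1}$ and $i_+$ are exact and that $i^+$ is left exact.
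\end{proof}

\subsection{Passing to a torus}\label{subsec:tori}
GKZ systems are integrals over tori, so the affine coordinates in Lemma~\ref{lem:normal} have to be removed. This changes the complex but not its beginning.

\begin{lemma}\label{lem:torus}
Suppose that $\DR(X\times\Aff^1,e)$ begins with $\shM$ in degree $q\ge0$. Let $k>q$, and obtain $e'$ from $e$ by substituting $t_1+\cdots+t_k$ for the coordinate of $\Aff^1$. Then $\DR(X\times\Gm^k,e')$ begins with $\shM$ in degree $q$.
\end{lemma}
\begin{proof}
Filter the $\shD_{\Aff^k}$-module $\CC[t_1^{\pm1},\ldots,t_k^{\pm1}]$ by the number $c$ of variables allowed in a denominator. The $c$th graded piece is the sum of the direct images of the structure sheaves of the coordinate subspaces $\Lambda$ of codimension $c$. So $\DR(X\times\Gm^k,e')$ has an increasing filtration whose $c$th graded piece is $\bigoplus_\Lambda\DR(X\times\Lambda,e')[-c]$.

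If $c<k$, the sum map $\Lambda\to\Aff^1$ is a linear surjection, and so $\DR(X\times\Lambda,e')\cong\DR(X\times\Aff^1,e)$. If $c=k$, the graded piece lives in degrees $\ge k$. Hence the pieces with $c\ge1$ have no cohomology in degrees $\le q$, and the piece with $c=0$ is the original complex.
\end{proof}

The next lemma is a special case of \cite[Cor.~3.7]{SW09}; we include the short proof. Write $c_a$, for $a\in A_d$, for the coordinates of the space on which a cubic system lives, and put $\Phi\coloneqq\sum_ac_at^a$.

\begin{lemma}\label{lem:gkz}
If no $\beta_l$ is a negative integer, then
\[
\shM_{A_d}(\beta)\cong\DR\Bigl(\Gm^d,\ \Phi-\sum_l\beta_l\log t_l\Bigr)[d].
\]
\end{lemma}
\begin{proof}
We have $\shD/\shD I_{A_d}=\CC[c,t]$, with $\partial_a$ acting as $\partial/\partial c_a+t^a$. Right multiplication by $E_l-\beta_l$ becomes the operator
\[
\nabla_l=t_l\frac{\partial}{\partial t_l}+t_l\frac{\partial\Phi}{\partial t_l}-\beta_l .
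\]
The Koszul complex of the $\nabla_l$ on $\CC[c,t]$ is the Euler--Koszul complex. It resolves $\shM_{A_d}(\beta)$ because $\CC[t]$ is Cohen--Macaulay \cite[Th.~6.6]{MMW05}. The Koszul complex on $\CC[c,t^{\pm1}]$ is the stated de Rham complex.

Invert the $t_l$ one at a time. The quotient created by inverting $t_l$ is filtered by the pole order $s\ge1$ in $t_l$, and $\nabla_l$ acts on the $s$th graded piece by $-s-\beta_l\ne0$. So $\nabla_l$ is bijective on this quotient, whose Koszul complex is therefore exact.
\end{proof}

\begin{proposition}\label{prop:cubic}
A module lies in $\clR$ if and only if it satisfies condition \ref{main.cubic} of Theorem~\ref{th:main}. One may moreover require that no $\beta_l$ be a negative integer.
\end{proposition}

We prove here that modules in $\clR$ satisfy \ref{main.cubic} with such a $\beta$. The converse is not used until it is established, in the proof of Theorem~\ref{th:main}.

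\begin{proof}[Proof of ``only if'']
Let $\shM\in\clR$, which we may take to be nonzero. Start with the complex of Lemma~\ref{lem:normal} and apply Lemma~\ref{lem:torus} to each coordinate of $\Aff^b$. We obtain a complex $\DR(\Gm^d,F_x-\sum\beta_l\log t_l)$ that begins with $\shM$. Here $F_x$ is a polynomial of degree at most $3$ without constant term. Its coefficients depend affine-linearly on $x$, and each $x_i$ is one of them. So they define an affine-linear embedding $i$.

Multiplication by a monomial changes $\beta$ by an integer vector, so we may assume that no $\beta_l$ is a negative integer. By Lemma~\ref{lem:gkz}, our complex is then a shift of $i^+\shM_{A_d}(\beta)$.
\end{proof}

\begin{example}
The complex $\DR(\Aff^1,xw)$ begins with $\shD/\shD x$ in degree $1$. By Lemma~\ref{lem:torus}, so does $\DR(\Gm^2,xt_1+xt_2)$. Thus $\shD/\shD x$ is the lowest restriction module of $\shD/\shD(x_1\partial_1,x_2\partial_2)$ along the diagonal.
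\end{example}

\section{Geometric differential modules}\label{sec:generic}
In this section pairs are over $K=\CC(y_1,\ldots,y_k)$. In \S\ref{subsec:fractions} we turn geometric morphisms into single pullbacks. In \S\ref{subsec:det} we show that for every geometric differential module there is a pair whose cohomology begins with it. In \S\ref{subsec:smooth} we return to the class $\clR$.

\subsection{Fractions}\label{subsec:fractions}
The constructions here follow \cite{FJ18}. We give proofs, since our pairs carry integrands.

\begin{lemma}\label{lem:glue}
Given maps $p\colon P_0\to P$ and $p'\colon P_0\to P'$, there are maps $u\colon P\to R$ and $u'\colon P'\to R$ and a long exact sequence
\[
\cdots\to H^{q-1}(P_0)\to H^q(R)\xrightarrow{(u^*,u'^*)}H^q(P)\oplus H^q(P')\xrightarrow{p^*-p'^*}H^q(P_0)\to\cdots.
\]
\end{lemma}
\begin{proof}
Choose a closed embedding $\iota\colon X_0\to\Aff^a\times\Aff^b$ with $Y_0=\iota^{-1}(\Aff^a\times0)$. Put
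\[
\tilde P\coloneqq(X\times\Aff^a\times\Aff^b,\ Y\times\Aff^a\times0).
\]
The zero section $P\to\tilde P$ and the projection $\tilde P\to P$ induce inverse isomorphisms on cohomology. The map $(p,\iota)\colon P_0\to\tilde P$ is a closed embedding under which the preimage of $\tilde Y$ is $Y_0$. Do the same for $P'$.

Now glue $\tilde X$ and $\tilde X'$ along $X_0$. The ring $\shO(\tilde X)\times_{\shO(X_0)}\shO(\tilde X')$ is finitely generated by the Artin--Tate lemma, and the integrands glue. Let $R$ be the resulting affine variety with the subvariety $\tilde Y\cup\tilde Y'$. The required sequence is the Mayer--Vietoris sequence of this closed cover, which follows from Fact~\ref{fact:axioms}(1) and (2).
\end{proof}

Taking $P'=(X_0,X_0)$, which has no cohomology, gives an exact sequence
\begin{equation}\label{eq:cone}
\cdots\to H^{q-1}(P_0)\to H^q(R)\xrightarrow{\ u^*\ }H^q(P)\xrightarrow{\ p^*\ }H^q(P_0)\to\cdots.
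\end{equation}

The \emph{suspension} of $P$ is $\Sigma P\coloneqq P\times(\Aff^1,\{0,1\})$, and we identify $H^{q+1}(\Sigma P)$ with $H^q(P)$. Using suspensions and disjoint unions, we regard any finite direct sum of modules $H^{q_i}(P_i)$ as a single $H^q(P)$.

\begin{definition}
A morphism $H^q(P)\to H^q(P')$ is a \emph{fraction} if it equals $p^*(u^*)^{-1}$ for an equivalence $u\colon P\to Q$ and a map $p\colon P'\to Q$. A morphism $H^q(P)\to H^{q'}(P')$ is \emph{natural} if it becomes a fraction after both sides are suspended to a common degree.
\end{definition}

\begin{remark}\label{rmk:straighten}
Suspensions of fractions are fractions. So a natural morphism becomes a pullback after we suspend sufficiently often and replace the source pair by an equivalent one. The target pair is changed only by suspension.
\end{remark}

\begin{lemma}\label{lem:natural}
Natural morphisms are closed under composition and $\ZZ$-linear combination. Every geometric morphism is natural.
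\end{lemma}
\begin{proof}
\begin{steps}
\item \emph{Composition.} Let two fractions be given by
\[
P\xrightarrow{\,u\,}Q\xleftarrow{\,p\,}P'\xrightarrow{\,u'\,}Q'\xleftarrow{\,p'\,}P''.
\]
Apply Lemma~\ref{lem:glue} to $p$ and $u'$ to get $v\colon Q\to R$ and $v'\colon Q'\to R$ with $p^*v^*=u'^*v'^*$. Since $u'$ is an equivalence, the exact sequence shows that $v$ is one. The composite is then the fraction $(v'p')^*((vu)^*)^{-1}$. Hence any composite of pullbacks and inverses of pullbacks along equivalences is a fraction.

\item \emph{Linear combinations.} The map $t\mapsto1-t$ induces $-1$ on the cohomology of $\Sigma P$. The diagonal $H^q(P)\to H^q(P)^{\oplus2}$ is the pullback along $P\sqcup P\to P$. The direct sum of two fractions is a fraction, by taking disjoint unions. For addition, use
\[
\Sigma P\sqcup\Sigma P\longrightarrow P\times(\Aff^1,\{0,1,2\})\longleftarrow\Sigma P.
\]
The first map is $t\mapsto t$ on one copy and $t\mapsto t+1$ on the other, and it is an equivalence. The second is $t\mapsto2t$. By the K\"unneth formula, the resulting fraction is the addition map $H^q(P)^{\oplus2}\to H^q(P)$.

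\item \emph{Matrices.} The projection $H^q(P\sqcup P')\to H^q(P)$ is a pullback. The inclusion of this summand is the fraction given by
\[
P\longrightarrow P\sqcup(X',X')\longleftarrow P\sqcup P'.
\]
So a matrix of natural morphisms is natural.

\item \emph{Boundary maps.} For $Z\subseteq Y\subseteq X$, consider the subvarieties
\[
C\coloneqq X\times\{0\}\cup Y\times\Aff^1\quad\text{and}\quad B\coloneqq Z\times\Aff^1\cup Y\times\{1\}
\]
of $X\times\Aff^1$, and the maps
\[
\Sigma(Y,Z)\longrightarrow(C,\ B\cup X\times\{0\})\longleftarrow(C,B)\longrightarrow(X,Y).
\]
The first is an excision. The last is an equivalence, because the projections $C\to X$ and $B\to Y$ are equivalences by Mayer--Vietoris and homotopy. The resulting morphism $H^q(Y,Z)\to H^{q+1}(X,Y)$ is the usual mapping cylinder description of the boundary map, up to sign.\qedhere
\end{steps}
\end{proof}

Say that $P$ \emph{begins in degree $q$} if $H^j(P)=0$ for $j<q$. In that case $P$ \emph{begins with} $H^q(P)$.

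\begin{corollary}\label{cor:kernel}
If $P$ and $P'$ begin in degree $q$ and $\varphi\colon H^q(P)\to H^q(P')$ is natural, then some pair begins with $\ker\varphi$.
\end{corollary}
\begin{proof}
Make $\varphi$ a pullback by Remark~\ref{rmk:straighten}, and use \eqref{eq:cone}.
\end{proof}

\begin{lemma}\label{lem:basic}
For every pair $P$ and every $q\ge0$, there is a map $P\to P'$ such that $P'$ begins in degree $q$ and $H^q(P')\to H^q(P)$ is surjective.
\end{lemma}
\begin{proof}
We construct closed subvarieties $Y=X_{-1}\subseteq X_0\subseteq X_1\subseteq\cdots$ of $X$ such that
\[
\dim(X_i\setminus Y)\le i\qquad\text{and}\qquad H^j(X_i,X_{i-1})=0\quad\text{for }j\ne i,
\]
with $X_i=X$ for $i\ge\dim X$. Then $P'=(X,X_{q-1})$ begins in degree $q$, and surjectivity follows from $H^q(X_{q-1},Y)=0$.

The construction is by descending induction, as in \cite[Lem.~3.3]{Bei87}; here we use $D$-modules over the ground field $K$. Given $X_i$, choose a smooth affine open $U\subseteq X_i\setminus Y$ of pure dimension $i$, possibly empty, whose complement in $X_i\setminus Y$ has dimension less than $i$. Embed $X$ in $\Aff^N$, and let $j\colon U\to\Aff^N$ and $\kappa\colon\Aff^N\to\PP^N$ be the inclusions. Since $j$ is affine, $\shN\coloneqq j_\dagger(\shL_e|_U)[i]$ is a holonomic module.

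A general hyperplane $H$ is non-characteristic for $\kappa_+\shN$. So the $\dagger$- and $+$-restrictions of $\kappa_+\shN$ to $H$ agree up to shift, and likewise for $\shN$. Base change then shows that $\dagger$-extension from the complement of $H$ commutes with $\kappa_+$ on $\shN$. The de Rham cohomology of the resulting module is both the cohomology of a module on $\Aff^N$ and the compactly supported cohomology of a module on $\PP^N\setminus H$. Both varieties are affine, so it lies in degrees $\le0$ and in degrees $\ge0$. We may therefore take $X_{i-1}=X_i\setminus(U\setminus H)$.
\end{proof}

\subsection{From cokernels to kernels}\label{subsec:det}

\begin{proposition}\label{prop:coker}
Every geometric differential module $M$ is isomorphic to the cokernel of $p^*\colon H^q(P_1)\to H^q(P_0)$ for some map $p\colon P_0\to P_1$, where $q$ is even and both pairs begin in degree $q$.
\end{proposition}
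\begin{proof}
Let $\psi,\alpha,\varphi$ be as in Definition~\ref{def:geom}. They are natural by Lemma~\ref{lem:natural}. Make $\psi$ a pullback. By \eqref{eq:cone} and Lemma~\ref{lem:basic}, there are a pair $P_0$ beginning in some degree $q$ and a natural morphism $a\colon H^q(P_0)\to V$ with image $\ker\psi$. Thus
\[
M\cong H^q(P_0)\big/(\alpha a)^{-1}(\im\varphi).
\]
By Remark~\ref{rmk:straighten}, we may assume that $q$ is even, that $V'=H^q(Q)$, and that $\alpha a$ and $\varphi$ are pullbacks along maps $Q\to P_0$ and $Q\to Q'$. Lemma~\ref{lem:glue} gives $u\colon P_0\to R$ with $\im u^*=(\alpha a)^{-1}(\im\varphi)$. Compose $u$ with the map $R\to P_1$ of Lemma~\ref{lem:basic}.
\end{proof}

Lowest cohomology behaves well under kernels and tensor products, but not under cokernels. The next proof expresses a cokernel through the first two operations, up to a factor of rank one.

\begin{theorem}\label{th:generic}
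If $M$ is a geometric differential module, then some pair begins with $M$, and some pair begins with the dual $M^\vee$.
\end{theorem}
\begin{proof}
We may assume that $c\coloneqq\dim M\ge1$. Take $p$ as in Proposition~\ref{prop:coker}. Write $V=H^q(P_1)$ and $W=H^q(P_0)$, of dimensions $v$ and $w$.
\begin{steps}
\item \emph{Some pair begins with $N\coloneqq M^\vee\otimes\det W\otimes\det V$.}

By the K\"unneth formula, $P_0^{w-1}\times P_1^v$ begins with $W^{\otimes(w-1)}\otimes V^{\otimes v}$. Since $q$ is even, permutations of the factors of the pair induce the permutations of the tensor factors, without signs. The common kernel of the operators $1+\sigma$, where $\sigma$ transposes two $W$-factors or two $V$-factors, is $\bigwedge^{w-1}W\otimes\det V$. Wedge product identifies $\bigwedge^{w-1}W$ with $W^\vee\otimes\det W$. If $v=0$, this common kernel is $N$.

If $v\ge1$, consider also the morphism
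\[
\theta\colon W^{\otimes(w-1)}\otimes V^{\otimes v}\longrightarrow W^{\otimes w}\otimes V^{\otimes(v-1)}
\]
that applies $p^*$ to the first $V$-factor and then takes the alternating sum over all permutations of the $W$-factors. It is an integer combination of pullbacks to $P_0^w\times P_1^{v-1}$, which begins in the same degree. A generator of $\det V$ has the form $\delta=\sum_i\xi_i\otimes\delta_i$, where the $\xi_i$ form a basis of $V$ and the $\delta_i\in V^{\otimes(v-1)}$ are linearly independent. For $\eta\in\bigwedge^{w-1}W$ we have, up to a nonzero constant,
\[
\theta(\eta\otimes\delta)=\sum_i(\eta\wedge p^*\xi_i)\otimes\delta_i .
\]
This vanishes exactly when $\eta$, viewed in $W^\vee\otimes\det W$, kills $p^*V$. So $N$ is the common kernel of $\theta$ and the $1+\sigma$. In both cases Corollary~\ref{cor:kernel} applies.

\item \emph{Some pair begins with $\bigwedge^{c-1}N\cong N^\vee\otimes\det N$.}

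Suspend the pair from Step~1, if necessary, so that it begins with $N$ in an even degree. Apply Corollary~\ref{cor:kernel} to the operators $1+\sigma$ on its $(c-1)$st power. For $c=1$ this power is a point.

\item \emph{Removing the factors of rank one.}

Steps 1 and 2 give $M^\vee$ and $M$ up to tensor product with differential modules of rank one. Any such module is $(K,d+\omega)$ with $\omega$ a closed rational $1$-form on $\CC^k$. The first de Rham cohomology of a hypersurface complement in $\CC^k$ is spanned by the forms $dh/h$ for the irreducible components $\{h=0\}$. Hence $\omega=de$ for an integrand $e$ on $\Spec K$. Multiplying by the pair $(\Spec K,\emptyset,-e)$ removes the factor.\qedhere
\end{steps}
\end{proof}

\subsection{Smooth models}\label{subsec:smooth}

\begin{lemma}\label{lem:smooth}
Up to a shift of degrees, every pair has the same cohomology as a pair $(\hat X,\emptyset,\hat e)$ with $\hat X$ smooth and affine.
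\end{lemma}
\begin{proof}
Embed $X$ as a closed subvariety of some $G=\Gm^r\times\Aff^s$ to which $e$ extends, and put $B\coloneqq Y\times\Aff^1\cup G\times\{1\}$. The pair $(G\times\Aff^1,B)=(G,Y)\times(\Aff^1,\{1\})$ has no cohomology. By the sequence of a triple and excision,
\[
H^j(X,Y)\cong H^{j+1}(G\times\Aff^1,\ B\cup X\times\{0\}).
\]
So we may assume that $X$ is smooth and $Y$ is nowhere dense. Take a log resolution that is an isomorphism outside $Y$, and then a bundle of affine spaces over it whose total space is affine \cite[Lem.~1.5]{Jou73}. By excision and homotopy, we may now assume that $Y=D_1\cup\cdots\cup D_l$ is a divisor with simple normal crossings in a smooth affine $X$.

Let $\rho\colon\hat X\to X$ be the fiber product of the complements of the zero sections in the line bundles $\shO(-D_i)$. The inclusions $\shO(-D_i)\subseteq\shO$ define functions $g_i$ on $\hat X$. Put $\hat e\coloneqq e+\sum g_i$. Over $X\setminus Y$ the $g_i$ are coordinates on the fibers $\Gm^l$, so $\rho_+\shL_{\hat e}$ restricts there to $\shL_e[-l]$.

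Near a point of $D_i$ we have $g_i=s_iz_i$, where $s_i$ is a fiber coordinate and $z_i$ is an equation of $D_i$. The $z_i$ that vanish at the point are part of an \'etale coordinate system. The integral of $e^{sz}$ over $s\in\Gm$ is
\[
\FL(\CC[s^{\pm1}])=\shD/\shD z\partial_z,
\]
which is the $\dagger$-extension of $\shO$ from $\{z\ne0\}$. Taking exterior products, we see that the $\dagger$-restriction of $\rho_+\shL_{\hat e}$ to $Y$ vanishes. Thus $\rho_+\shL_{\hat e}\cong j_\dagger j^\dagger\shL_e[-l]$, which proves the lemma.
\end{proof}

\begin{corollary}\label{cor:localized}
Let $\shN$ be a holonomic module on $\CC^k$ such that $\shN_K$ is geometric. Then $\shN[1/h]\in\clR$ for some nonzero polynomial $h$.
\end{corollary}
\begin{proof}
By Theorem~\ref{th:generic} and Lemma~\ref{lem:smooth}, a pair $(\hat X,\emptyset,\hat e)$ with $\hat X$ smooth begins with $\shN_K$. Spread it out to a smooth affine variety over $S=\{h\ne0\}$. After shrinking $S$, its Gauss--Manin complex begins with $\shN|_S$. Now view it as a pair over $\CC^k$. Direct image along the affine open embedding $S\to\CC^k$ is exact, so the new complex begins with $\shN[1/h]$.
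\end{proof}

\section{The heat transform}\label{sec:heat}
The generic fiber forgets everything supported on a proper subvariety. In this section we apply a transform after which nothing is forgotten, and deduce that geometric modules lie in $\clR$.

Let $v\colon\CC^m\hookrightarrow\CC^{2m}$ be the closed embedding $x\mapsto(x_1,\ldots,x_m,x_1^2,\ldots,x_m^2)$, and set
\[
\Heat(\shM)\coloneqq\FL(v_+\shM).
\]
Write $(y,\tau)$ for the dual coordinates on $\CC^{2m}$, and let $K=\CC(y,\tau)$. Then $\Heat$ is the exact integral transform with kernel $\exp\sum(y_ix_i+\tau_ix_i^2)$. Under $\FL$, the equations of $v(\CC^m)$ become the heat operators
\[
\square_i\coloneqq\partial_{\tau_i}-\partial_{y_i}^2\qquad(i=1,\ldots,m).
\]

\begin{lemma}\label{lem:heat}
Let $\mathcal T$ be a $\shD_{\CC^{2m}}$-module that is torsion over $\CC[y,\tau]$. Then no nonzero element of $\mathcal T$ is killed by all $\square_i$. Equivalently, $H^0v^+\FL^{-1}(\mathcal T)=0$.
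\end{lemma}
\begin{proof}
Suppose that $u\ne0$ is killed by all $\square_i$. The support of the coherent module $\shD u$ is a proper closed subset. Let $Z$ be a component of it, with ideal $I$, and let $N$ be the localization of $\shD u$ at the generic point of $Z$. Then $N\ne0$, so $u\ne0$ in $N$.

Let $N_r\subseteq N$ be the annihilator of $I^{r+1}$. By Kashiwara's equivalence, this filtration is exhaustive and
\[
\operatorname{gr}N\cong\operatorname{Sym}(\nu)\otimes_{\CC(Z)}N_0,
\]
where $\nu$ is the generic normal space of $Z$. A vector field $\xi$ maps $N_r$ to $N_{r+1}$, and acts on $\operatorname{gr}N$ as multiplication by its class $\bar\xi\in\nu$. This multiplication is injective if $\bar\xi\ne0$. If $\bar\xi=0$, then $\xi$ preserves each $N_r$.

Let $u\in N_r\setminus N_{r-1}$, with class $\bar u$. The class of $\square_iu=0$ in degree $r+2$ is $-\bar\partial_{y_i}^{\,2}\bar u$, so $\bar\partial_{y_i}=0$. Then $\partial_{y_i}^2u\in N_r$, and the class of $\square_iu$ in degree $r+1$ is $\bar\partial_{\tau_i}\bar u$. So $\bar\partial_{\tau_i}=0$ as well. The coordinate vector fields span $\nu$, hence $\nu=0$. This contradicts $Z\ne\CC^{2m}$.
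\end{proof}

\begin{proposition}\label{prop:recover}
For every holonomic module $\shM$ on $\CC^m$ and every nonzero $h\in\CC[y,\tau]$,
\[
\shM\cong H^0v^+\FL^{-1}\bigl(\Heat(\shM)[1/h]\bigr).
\]
\end{proposition}
\begin{proof}
The kernel and cokernel of $\Heat(\shM)\to\Heat(\shM)[1/h]$ are torsion. By Lemma~\ref{lem:heat}, the left exact functor $H^0v^+\FL^{-1}$ kills both. The inverse Fourier--Laplace transform of the kernel is a submodule of $v_+\shM$, so Kashiwara's equivalence shows that the kernel is zero. Apply the functor to the resulting short exact sequence, and use $H^0v^+v_+\shM=\shM$.
\end{proof}

\begin{theorem}\label{th:global}
For a holonomic module $\shM$ on $\CC^m$, the following are equivalent:
\begin{enumerate}
\item $\shM\in\clR$;
\item $\shM$ is geometric;
\item the differential module $\Heat(\shM)_K$ is geometric.
\end{enumerate}
\end{theorem}
\begin{proof}
(1)$\Rightarrow$(2) holds because every module in $\clR$ has the form $H^q(P)$.

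(2)$\Rightarrow$(3) For a pair $P=(X,Y,e)$ with structure map $\pi\colon X\to\CC^m$, define a pair over $K$ by
\[
P^\sharp\coloneqq\Bigl(X_K,\ Y_K,\ e+\sum_i(y_i\pi_i+\tau_i\pi_i^2)\Bigr).
\]
Base change and the projection formula give $\Heat(H^q(P))_K\cong H^{q+m}(P^\sharp)$. These isomorphisms respect pullbacks and, up to sign, boundary maps. So the exact functor $\Heat(-)_K$ takes a diagram as in Definition~\ref{def:geom} to such a diagram over $K$.

(3)$\Rightarrow$(1) By Corollary~\ref{cor:localized}, $\Heat(\shM)[1/h]\in\clR$ for some $h\ne0$. Apply Proposition~\ref{prop:recover} and Lemma~\ref{lem:easy}.
\end{proof}

\section{Duality, projections and restrictions}\label{sec:closure}
In \S\ref{subsec:closure} we show that $\clR$ is stable under the standard functors. In \S\ref{subsec:proof} we apply this to GKZ systems and prove Theorem~\ref{th:main}. Further examples are given in \S\ref{subsec:examples}.

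\subsection{Closure properties}\label{subsec:closure}
Let $\shM=H^q(P)$ be in $\clR$, and let $h$ be a polynomial. Then $\shM[1/h]$ is $H^q$ of the part of $P$ lying over $\{h\ne0\}$, and the maps $\shM[1/h]\to\shM[1/hh']$ are pullbacks. Theorem~\ref{th:global} therefore gives the following.

\begin{lemma}\label{lem:cech}
Let $\shM\in\clR$. The image of $\shM\to\shM[1/h]$ lies in $\clR$. So does each cohomology module of the \v Cech complex of $\shM$ on polynomials $h_1,\ldots,h_s$, with or without its initial term $\shM$.\qed
\end{lemma}

\begin{theorem}\label{th:closure}
The class $\clR$ is closed under $\Ddual$, and under $H^jf^+$, $H^jf_+$, $H^jf^\dagger$ and $H^jf_\dagger$ for all $j$ and all polynomial maps $f$ of affine spaces.
\end{theorem}
\begin{proof}
Let $\shM\in\clR$.
\begin{steps}
\item \emph{Duality.} The functor $v_+$ commutes with $\Ddual$, and $\FL$ does so up to the sign change $(y,\tau)\mapsto(-y,-\tau)$. Hence $\Heat(\Ddual\shM)_K$ is obtained from $(\Heat(\shM)_K)^\vee$ by an automorphism of $K$. By Theorems~\ref{th:global} and~\ref{th:generic}, this dual has the form $H^q(P)$. Applying the automorphism to $P$ shows that $\Heat(\Ddual\shM)_K$ is geometric. So $\Ddual\shM\in\clR$ by Theorem~\ref{th:global}.

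\item \emph{Restriction.} Let $i$ be the inclusion of a coordinate subspace $Z$. The local cohomology module $H^j_Z(\shM)=i_+H^ji^+\shM$ lies in $\clR$ by Lemma~\ref{lem:cech}. Applying $H^0i^+$ and Lemma~\ref{lem:easy} gives $H^ji^+\shM\in\clR$.

\item \emph{Projection.} Direct image along a coordinate projection is conjugate under $\FL$ to a restriction, up to shift. So this case follows from Step~2 and Lemma~\ref{lem:easy}.

\item \emph{General maps.} Factor $f$ as its graph embedding followed by a coordinate projection. A polynomial automorphism turns the graph into a coordinate subspace. Direct image along the embedding and inverse image along the projection are exact up to shift, and they preserve $\clR$ by Lemma~\ref{lem:easy}. Together with Steps 2 and 3, this settles $f^+$ and $f_+$. The other two functors follow by Step~1.\qedhere
\end{steps}
\end{proof}

\subsection{GKZ systems}\label{subsec:proof}

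\begin{proposition}\label{prop:mgm}
If $\beta$ is mixed Gauss--Manin for $A$, then $\shM_A(\beta)$ and $\Ddual\shM_A(\beta)$ lie in $\clR$.
\end{proposition}
\begin{proof}
Use the notation of \S\ref{subsec:mgm}. Since $\varpi\iota$ is an affine immersion, $(\varpi\iota)_+(\shO_Tt^{-\beta'})$ is a module, and it lies in $\clR$ by definition. Its dual $\shN$ lies in $\clR$ by Theorem~\ref{th:closure}. The dual of $\varpi_\dagger\iota_+(\shO_Tt^{-\beta'})$ is $\varpi_+\varpi^+\shN$, so
\[
\Ddual\FL^{-1}\shM_A(\beta)\cong H^0\varpi_+\varpi^+\shN=\ker\Bigl(\bigoplus_k\shN[1/h_k]\to\bigoplus_{k<l}\shN[1/h_kh_l]\Bigr),
\]
where the $h_k$ define the complement of $U$. This lies in $\clR$ by Lemma~\ref{lem:cech}. Now use closure under $\Ddual$ and $\FL$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We show that each condition is equivalent to $\shM\in\clR$. For \ref{main.geom} this is Theorem~\ref{th:global}.

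We saw in \S\ref{subsec:tori} that modules in $\clR$ satisfy \ref{main.cubic}. Condition \ref{main.cubic} implies \ref{main.gkz} because $S_{A_d}$ is normal. Condition \ref{main.gkz} implies $\shM\in\clR$ by Proposition~\ref{prop:mgm} and Theorem~\ref{th:closure}. This also completes the proof of Proposition~\ref{prop:cubic}.

The modules $\CC[x]e^x$ and $\CC[x^{\pm1}]x^\gamma$ lie in $\clR$. So \ref{main.ops} implies $\shM\in\clR$, by Lemma~\ref{lem:easy} and Theorem~\ref{th:closure}. Conversely, by \S\ref{subsec:tori} every module in $\clR$ is a cohomology module of the direct image of $\CC[t^{\pm1},x]\,t^{-\beta}e^{F_x(t)}$ along $\CC^d\times\CC^m\to\CC^m$. The latter module is the pullback of
\[
\CC[t_1^{\pm1}]t_1^{-\beta_1}\boxtimes\cdots\boxtimes\CC[t_d^{\pm1}]t_d^{-\beta_d}\boxtimes\CC[z]e^z
\]
along $(t,x)\mapsto(t,F_x(t))$. This gives \ref{main.ops}.
\end{proof}

\subsection{Examples}\label{subsec:examples}

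\begin{corollary}\label{cor:examples}
Each of the following is isomorphic to the lowest restriction module of a cubic system, in the sense of Theorem~\ref{th:main}\ref{main.cubic}:
\begin{enumerate}
\item the local cohomology module $H^j_I(\CC[x])$, for any ideal $I\subseteq\CC[x_1,\ldots,x_m]$;
\item the intersection cohomology module of any irreducible closed subvariety $Z\subseteq\CC^m$;
\item the minimal extension to $\CC$ of any irreducible rigid connection on a dense open subset of $\CC$, with arbitrary singularities.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) is a case of Lemma~\ref{lem:cech}.

For (2) and (3), first let $\shN\in\clR$ and let $h$ be a nonzero polynomial. The $\dagger$-extension of $\shN$ from $\{h\ne0\}$ is $\shN'=\Ddual((\Ddual\shN)[1/h])$, and the minimal extension is the image of $\shN'\to\shN'[1/h]$. Both lie in $\clR$ by Theorem~\ref{th:closure} and Lemma~\ref{lem:cech}.

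(2) Choose $h$ so that $Z\cap\{h\ne0\}$ is smooth and nonempty, and let $\shN$ be the direct image of its structure sheaf.

(3) By Corollary~\ref{cor:localized} and the observation above, the minimal extension of a geometric differential module over $\CC(x)$ lies in $\clR$. The generic fiber of $\FL^{\pm1}$ of this extension is therefore geometric. Geometric differential modules are also stable under M\"obius transformations, and under twists of rank one by Step~3 of the proof of Theorem~\ref{th:generic}. By the theorem of Katz \cite{Kat96} and Arinkin \cite{Ari10}, every irreducible rigid connection is obtained from the trivial connection of rank one by finitely many operations of these three kinds. So it is geometric, and its minimal extension lies in $\clR$.
\end{proof}

\begin{thebibliography}{CMMT23}

\bibitem[Ade73]{Ade73} M.~Adelman, \emph{Abelian categories over additive ones}, J. Pure Appl. Algebra \textbf{3} (1973), 103--117.

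\bibitem[Ari10]{Ari10} D.~Arinkin, \emph{Rigid irregular connections on $\PP^1$}, Compos. Math. \textbf{146} (2010), 1323--1338.

\bibitem[Bei87]{Bei87} A.~A. Beilinson, \emph{On the derived category of perverse sheaves}, $K$-theory, arithmetic and geometry, Lecture Notes in Math., vol.~1289, Springer, 1987, pp.~27--41.

\bibitem[CJT03]{CJT03} F.~J. Castro-Jim\'enez and N.~Takayama, \emph{Singularities of the hypergeometric system associated with a monomial curve}, Trans. Amer. Math. Soc. \textbf{355} (2003), 3761--3775.

\bibitem[CMMT23]{CMMT23} V.~Chestnov, S.-J. Matsubara-Heo, H.~J. Munch, and N.~Takayama, \emph{Restrictions of Pfaffian systems for Feynman integrals}, arXiv:2305.01585.

\bibitem[DMSS00]{DMSS00} A.~Dimca, F.~Maaref, C.~Sabbah, and M.~Saito, \emph{Dwork cohomology and algebraic $\shD$-modules}, Math. Ann. \textbf{318} (2000), 107--125.

\bibitem[FFW11]{FFW11} M.-C. Fern\'andez-Fern\'andez and U.~Walther, \emph{Restriction of hypergeometric $\shD$-modules with respect to coordinate subspaces}, Proc. Amer. Math. Soc. \textbf{139} (2011), 3175--3180.

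\bibitem[FJ18]{FJ18} J.~Fres\'an and P.~Jossen, \emph{Algebraic cogroups and Nori motives}, arXiv:1805.03906.

\bibitem[GKZ90]{GKZ90} I.~M. Gelfand, M.~M. Kapranov, and A.~V. Zelevinsky, \emph{Generalized Euler integrals and $A$-hypergeometric functions}, Adv. Math. \textbf{84} (1990), 255--271.

\bibitem[GZK89]{GZK89} I.~M. Gelfand, A.~V. Zelevinsky, and M.~M. Kapranov, \emph{Hypergeometric functions and toric varieties}, Funktsional. Anal. i Prilozhen. \textbf{23} (1989), no.~2, 12--26.

\bibitem[HTT08]{HTT08} R.~Hotta, K.~Takeuchi, and T.~Tanisaki, \emph{$D$-modules, perverse sheaves, and representation theory}, Progr. Math., vol.~236, Birkh\"auser, 2008.

\bibitem[Jou73]{Jou73} J.-P. Jouanolou, \emph{Une suite exacte de Mayer--Vietoris en $K$-th\'eorie alg\'ebrique}, Algebraic $K$-theory I, Lecture Notes in Math., vol.~341, Springer, 1973, pp.~293--316.

\bibitem[Kat96]{Kat96} N.~M. Katz, \emph{Rigid local systems}, Ann. of Math. Stud., vol.~139, Princeton Univ. Press, 1996.

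\bibitem[Kon09]{Kon09} M.~Kontsevich, \emph{Holonomic $\shD$-modules and positive characteristic}, Jpn. J. Math. \textbf{4} (2009), 1--25.

\bibitem[MMW05]{MMW05} L.~F. Matusevich, E.~Miller, and U.~Walther, \emph{Homological methods for hypergeometric families}, J. Amer. Math. Soc. \textbf{18} (2005), 919--941.

\bibitem[Rei14]{Rei14} T.~Reichelt, \emph{Laurent polynomials, GKZ-hypergeometric systems and mixed Hodge modules}, Compos. Math. \textbf{150} (2014), 911--941.

\bibitem[Ste19a]{Ste19a} A.~Steiner, \emph{$A$-hypergeometric modules and Gauss--Manin systems}, J. Algebra \textbf{524} (2019), 124--159; arXiv:1712.00500.

\bibitem[Ste19b]{Ste19b} A.~Steiner, \emph{Dualizing, projecting, and restricting GKZ systems}, J. Pure Appl. Algebra \textbf{223} (2019), 5215--5231; arXiv:1805.02727.

\bibitem[SW09]{SW09} M.~Schulze and U.~Walther, \emph{Hypergeometric $D$-modules and twisted Gau\ss--Manin systems}, J. Algebra \textbf{322} (2009), 3392--3409.

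\bibitem[Wal07]{Wal07} U.~Walther, \emph{Duality and monodromy reducibility of $A$-hypergeometric systems}, Math. Ann. \textbf{338} (2007), 55--74.

\end{thebibliography}

\end{document}
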